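# Merging independent e-values: the admissible class and the sharp limits of betting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk and Wang showed that betting gives all admissible ways of merging sequential e-values, and asked what happens for independent e-values. We determine the closure of the admissible class in the independent case. Admissibility forces a merging function to be affine on $K$ lines, and up to approximation it forces nothing else. We then measure how far betting is from being complete. For general merging functions the gap is a factor $2^{K-O(\log K)}$. For symmetric increasing functions of inputs in $[0,B]$, its logarithm has exact order $\min\{K,K^{1/3}(\log B)^{2/3}\}$, and a single martingale attains this order against all such functions at once. Explicit examples answer the questions of Vovk and Wang on increasing and on precise merging functions.

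## 1. Introduction

### 1.1 Setting

Fix $K\ge2$. An *e-variable* is a nonnegative random variable with mean at most 1. A Borel function $F:[0,\infty)^K\to[0,\infty)$ is *ie-merging* if $\mathbb EF(X)\le1$ for every vector $X$ of $K$ independent e-variables. It is *admissible* if no other ie-merging function $G$ satisfies $G\ge F$. It is *precise* if $\mathbb EF(X)=1$ whenever all the means equal 1.

Precise functions are admissible, since every point is an atom of a product of mean-one laws. As in [1], monotonicity is not part of the definition. "Increasing" is meant in the weak sense.

The *betting* construction of [1] is as follows. The values $x_1,\dots,x_K$ are written on face-down cards, and a gambler starts with capital at most 1. At each step she chooses an unread card $k$ and a fraction $s\in[0,1]$, using the values read so far. Her capital is multiplied by $1-s+sx_k$. Mixtures of the resulting final capitals form the class $\mathcal M$ of *generalized martingale merging functions*. They are all ie-merging [1, Theorem 3].

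For $B\le\infty$, we measure the gap between $F$ and betting by
$$\gamma_B(F)=\inf\{\gamma>0:\ F\le\gamma M\text{ on }[0,B]^K\text{ for some }M\in\mathcal M\},$$
where $B=\infty$ means the whole orthant. We also write
$$\Lambda(x)=\max_{0\le\lambda\le1}\prod_k(1-\lambda+\lambda x_k),\qquad T(x)=\log\Lambda(x),$$
$$M^\star(x)=\int_0^1\prod_k(1-\lambda+\lambda x_k)\,d\lambda .$$
Thus $\Lambda$ is the result of the best constant bet in hindsight. It is also the empirical likelihood ratio for the mean [11]. The function $M^\star\in\mathcal M$ is Cover's universal portfolio [12].

### 1.2 Previous results

Under arbitrary dependence, the admissible merging functions are the weighted averages of $1,x_1,\dots,x_K$ (Vovk and Wang [2] in the symmetric case, Wang [3] in general). For sequential e-values they are fixed-order betting martingales [1]. Clerico [4] extends this to other conditional constraints. Symmetric merging functions for sequential e-values are dominated by mixtures of U-statistics (Vovk [5]).

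Much less was known under independence. An example of Zhenyuan Zhang [1, Example 4] is dominated by no member of $\mathcal M$, but it is neither increasing nor precise. Clerico [6] gives a related two-observation example for the iid null. Vovk and Wang left open the description of the admissible class. Their Questions 2–4 ask for simple functions not dominated by $\mathcal M$, whether every increasing ie-merging function is dominated by a member of $\mathcal M$, and whether every precise one belongs to $\mathcal M$.

Recent progress concerns merging into a p-value. Ming et al. [7] and Zhu and Duchi [8] proved that $1/\Lambda$ is a p-value. This holds even for *co-valid* e-variables, those with $\mathbb E[X_k\mid X_{-k}]\le1$ for all $k$. Vlassis and Thomas [9] proved the validity of Gaffke's smaller p-value. Ming et al. [10] showed that it can be improved further, and that it is first-order efficient under iid sampling. To my knowledge, the questions of [1] remained open, and the size of the gap between independence and betting was unknown.

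### 1.3 New results

Let $S(x)=\{k:x_k\ne1\}$. The *cross* $\mathcal X=\{x:|S(x)|\le1\}$ is the union of the $K$ coordinate lines through $(1,\dots,1)$. Call $F$ *axially affine* if there are $\lambda_1,\dots,\lambda_K\in[0,1]$ with
$$F(x)=1+\sum_k\lambda_k(x_k-1)\qquad\text{for all }x\in\mathcal X.$$
Let $\mathcal A$ be the space of continuous, axially affine ie-merging functions, with the topology of locally uniform convergence.

**Theorem 1 (the admissible class).**

(a) An ie-merging function lies in the closure of the admissible class, for the topology of pointwise convergence, if and only if it is axially affine.

(b) The admissible members of $\mathcal A$ contain a dense $G_\delta$ subset of $\mathcal A$.

(c) On any compact set disjoint from $\mathcal X$, every continuous ie-merging function is a uniform limit of continuous admissible ones.

Part (c) applies even to the zero function. A *complete class*, one that contains a dominator of every ie-merging function, must contain all admissible functions. So every pointwise closed complete class contains all axially affine ie-merging functions. This rules out a structure theorem like those known for arbitrary and sequential dependence.

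Symmetry and monotonicity restore a strong approximate structure. Put
$$\Psi(K,B)=\min\{K,\ K^{1/3}(\log B)^{2/3}\}.$$
Throughout, $c$, $C$ and $K_0$ denote positive absolute constants, which may change from line to line.

**Theorem 2 (symmetric increasing functions).**

(a) Let $F\ge0$ be symmetric and increasing, with $\mathbb EF(X)\le1$ for all *iid* e-variables. Then
$$\log F(x)\le T(x)+C\big(\sqrt{T(x)}+\log^2K\big)\qquad\text{for all }x,\tag{1}$$
$$\log F(x)\le T(x)+C\,\Psi(K,B)\qquad\text{for }x\in[0,B]^K,\ 20\le B\le\infty.\tag{2}$$
The same bounds hold for $\log(1/p(x))$ if $p$ is a symmetric decreasing function that gives a p-value for iid e-variables.

(b) For $K\ge K_0$ and $20\le B\le\infty$,
$$c\,\Psi(K,B)\le\log\sup_F\gamma_B(F)\le C\,\Psi(K,B),$$
where $F$ ranges over the symmetric increasing ie-merging functions. The upper bound holds with the single choice $M=M^\star$.

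(c) For every integer $1\le m\le K/2-1$ there are a point $x$ with $cm^2\le T(x)\le Cm^2$ and a symmetric increasing ie-merging function $F$ with $\log F(x)\ge T(x)+c\sqrt{T(x)}$.

So the remainder in (1) has the right order throughout the range $\log^4K\le T\le K^2$. Part (a) also limits, on every sample, how much any symmetric monotone p-value can improve on $1/\Lambda$. This includes Gaffke's p-value and all its symmetric monotone improvements.

**Theorem 3 (exponential gaps and explicit examples).**

(a) Over all ie-merging functions,
$$\frac{2^K}{K+1}\le\sup_F\gamma_\infty(F)\le2^K.$$
The lower bound persists if $\mathcal M$ is enlarged to all functions that merge co-valid e-variables into an e-variable.

(b) There are explicit symmetric, increasing, continuous, precise ie-merging functions with $\gamma_\infty(F)\ge(3/2)^K/(K+1)$. For $K=3$, with $a_k=\min(x_k,10)$ and $b_k=x_k-a_k$, the function
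$$F(x)=a_1a_2a_3+b_1b_2b_3+\tfrac12\sum_{j\ne k}a_jb_k\tag{3}$$
is ie-merging, has these four properties, and is dominated by no member of $\mathcal M$.

(c) Already for $K=2$, there are an increasing ie-merging function and a precise ie-merging function that are dominated by no member of $\mathcal M$.

This answers Questions 2–4 of [1].

Some points remain open. Theorem 1 does not describe the closure of the *increasing* admissible functions. I do not know whether the term $\log^2K$ in (1) is sharp, and a factor $K+1$ separates the bounds in Theorem 3(a).

## 2. Two lemmas

For $0\le a<1<b$, let $\nu_{a,b}=\frac{b-1}{b-a}\delta_a+\frac{1-a}{b-a}\delta_b$ be the mean-one law on $\{a,b\}$. Call these laws, and the point masses $\delta_a$ with $0\le a\le1$, *elementary*. An *elementary product* is a product of $K$ elementary laws. The set $S(x)$ is constant on the support of an elementary product, and we call it the *stratum* of the product.

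The first lemma is standard; see [1, Proposition 1] and [10].

**Lemma 4.** Every law on $[0,\infty)$ with mean at most 1 is a mixture of elementary laws. Hence a Borel function $F\ge0$ is ie-merging if and only if $\mathbb E_PF\le1$ for every elementary product $P$.

*Proof.* For such a law $\mu$, let $m_\pm=\int(u-1)_\pm\,\mu(du)$, so that $m_+\le m_-$. If $m_-=0$, then $\mu=\delta_1$. Otherwise
$$\mu=\mu\{1\}\delta_1+\Big(1-\frac{m_+}{m_-}\Big)\mu|_{[0,1)}+\iint_{a<1<b}\frac{b-a}{m_-}\,\nu_{a,b}\,\mu(da)\mu(db).$$
The second claim follows by Tonelli's theorem. ∎

If $\mu$ has mean 1, only mean-one laws occur in this mixture.

For a multiset $A$, let $U_j(A)$ be the average of the products of $j$ of its members, with $U_0=1$. Put $\Sigma(A)=\sum_{j=0}^{|A|}U_j(A)$. The identity
$$\prod_k(1-\lambda+\lambda x_k)=\sum_j\binom Kj\lambda^j(1-\lambda)^{K-j}U_j(x)$$
gives
$$M^\star\le\Lambda\le\Sigma=(K+1)M^\star.\tag{4}$$

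**Lemma 5.** Let $M\in\mathcal M$.

(i) If $Q$ is finitely supported and $\mathbb E_Q[X_k\mid X_{-k}]=1$ for all $k$, then $\mathbb E_QM\le1$.

(ii) The average of $M$ over all permutations of $x$ is at most $\Sigma(x)$. Consequently, for symmetric $F$ and $x\in[0,B]^K$,
$$\gamma_B(F)\ge F(x)/\Sigma(x).\tag{5}$$

*Proof.* It suffices to treat a deterministic strategy.

(i) The final capital is the initial capital plus $\sum_k(x_k-1)h_k$, where $h_k$ is the amount staked on card $k$. This amount does not depend on $x_k$, so each term has $Q$-mean zero.

(ii) Shuffle the cards uniformly. Whichever card is chosen next, its value $u$ is conditionally uniform on the multiset $A$ of unread values. For $j<|A|$,
$$\mathbb E\,U_j(A\setminus u)=U_j(A),\qquad \mathbb E[u\,U_j(A\setminus u)]=U_{j+1}(A).$$
Therefore $\mathbb E[(1-s+su)\Sigma(A\setminus u)]\le\Sigma(A)$. So the capital multiplied by $\Sigma(A)$ is a supermartingale. It starts at no more than $\Sigma(x)$ and ends at $M$. ∎

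By Jensen's inequality, a gap obtained from (5) is also a gap in expected log-value (e-power), under the alternative that permutes $x$ at random.

## 3. Proof of Theorem 1

The idea is that a mean-one law on $\{y,z\}$, with $z$ very close to 1, gives tiny mass to $y$. Small changes of $F$ on suitable thin sets can then use up all the room for increasing $F$ at a distant point. We do this for all points of a compact set at once and apply Baire's theorem.

### 3.1 Admissible functions are axially affine

Let $F$ be ie-merging, and let $f$ be its restriction to the $k$th line of the cross. Testing against elementary laws gives $f\le1$ on $[0,1]$ and
$$\frac{f(b)-1}{b-1}\le\frac{1-f(a)}{1-a}\qquad(a<1<b).$$
Put $\lambda_k=\inf_{a<1}(1-f(a))/(1-a)\in[0,1]$. Then $f(u)\le1+\lambda_k(u-1)$ for all $u$.

Replace $F$ on the cross by these affine functions. An elementary product is either carried by the cross or gives it no mass, so the new function is ie-merging. It dominates $F$, so it equals $F$ if $F$ is admissible.

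Being axially affine is preserved under pointwise limits. This proves "only if" in (a).

### 3.2 Extension from a grid

Let $\Gamma\subset[0,R]$ be a finite set containing $0$, $1$ and $R>1$. *Rounding* $u\in[0,R]$ means replacing it by a random variable with mean $u$ supported on its two neighbours in $\Gamma$. Grid points are left fixed. The *interpolant* $\widetilde G(x)$ of a function $G$ on $\Gamma^K$ is its expected value after rounding the coordinates of $x$ independently. It is continuous, and interpolation reproduces multi-affine functions.

**Lemma 6.** Suppose $G:\Gamma^K\to[0,\infty)$ is axially affine, and $\mathbb E_PG\le1$ for every elementary product $P$ on $\Gamma^K$. Then some $\widehat G\in\mathcal A$ equals $\widetilde G$ on $[0,R]^K$.

*Proof.* Let $\chi(u)$ be the probability that $u\wedge R$ is rounded to 1. Define
$$\widehat G(x)=\widetilde G(x_1\wedge R,\dots,x_K\wedge R)+\sum_k\lambda_k(x_k-R)_+\prod_{j\ne k}\chi(x_j).$$
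This function is continuous, nonnegative and axially affine.

Let $X_k$ be independent e-variables, and let $V_k$ be independent roundings of $X_k\wedge R$. Given $S(V)=S$, the $V_k$ are still independent with means at most 1. So $\mathbb E[G(V)-1;\,S(V)=S]\le0$ for every $S$, by Lemma 4. For $S=\{k\}$ this expectation equals $\lambda_k(\mathbb EV_k-1)\prod_{j\ne k}\mathbb P(V_j=1)$. Hence
$$\mathbb E\widehat G(X)-1\le\sum_k\lambda_k\big(\mathbb EV_k+\mathbb E(X_k-R)_+-1\big)\prod_{j\ne k}\mathbb P(V_j=1)\le0.\qquad∎$$

### 3.3 The Baire argument

By Lemma 4, $\mathcal A$ is closed in $C([0,\infty)^K)$, so it is completely metrizable.

Call $z$ *opposite* to $y$ if $S(z)=S(y)$ and $(z_k-1)(y_k-1)<0$ for $k\in S(y)$. In that case let $P_{y,z}$ be the product of the mean-one laws on the sets $\{y_k,z_k\}$. For $n\ge2$, define the compact set
$$Y_n=\{y\in[0,n]^K:\ |y_k-1|\ge1/n\text{ for all }k\in S(y)\}.$$
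Let $O_n$ be the set of $F\in\mathcal A$ such that every $y\in Y_n$ has an opposite point $z$ with
$$\mathbb E_{P_{y,z}}F>1-\tfrac1nP_{y,z}\{y\}.\tag{6}$$

For fixed $z$, the points of $Y_n$ opposite to $z$ form a relatively open set. On that set both sides of (6) are jointly continuous in $(F,y)$. By compactness of $Y_n$, the set $O_n$ is open.

Every $F\in\bigcap_nO_n$ is admissible. Indeed, let $G\ge F$ be ie-merging and fix $y$. For all large $n$ we have $y\in Y_n$. Then (6) and $\mathbb E_{P_{y,z}}G\le1$ give $G(y)-F(y)<1/n$.

Part (b) therefore follows from the next statement.

**Proposition 7.** Each $O_n$ is dense in $\mathcal A$.

*Proof.* Fix $F\in\mathcal A$ and an integer $R\ge n$. We approximate $F$ on $[0,R]^K$ by members of $O_n$.

After mixing $F$ with a little of $\prod_k(1+x_k)/2$, we may assume $0<\lambda_k<1$ for all $k$. In particular $F>0$ on $\mathcal X$. Fix small $\eta,\varepsilon\in(0,1)$ with $2\varepsilon<\min(\eta,1/n)$, and put $F_0=(1-\eta)F$.

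**Step 1: multi-affine models.** For $y\in Y_n\setminus\mathcal X$, define a multi-affine function $H_y$ of the variables $(x_k)_{k\in S(y)}$ by its values on $\prod_k\{1,y_k\}$. It equals $F$ at the points in $\mathcal X$, and $F_0+\varepsilon$ at the others. Since $F$ is axially affine,
$$H_y(x)=F(x)\quad\text{for all }x\in\mathcal X\text{ with }S(x)\subseteq S(y).\tag{7}$$
Since $|y_k-1|\ge1/n$ for $k\in S(y)$, the functions $H_y$ have a common Lipschitz constant on $[0,R]^K$.

Let $\tau=1/(nN)$ for a large integer $N$, and let $\Gamma_0=\tau\mathbb Z\cap[0,R]$. The set $Y_n\setminus\mathcal X$ is a finite union of *cells* $I=\prod_kI_k$. Each $I_k$ is either $\{1\}$ or a closed grid interval of length $\tau$ at distance at least $1/n$ from 1. The set $S_I$ of indices of the second kind has at least two elements.

Choose a point $y$ in each cell $I$, and put $H_I=H_y$. For large $N$, uniform continuity gives
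$$F_0+\varepsilon/2\le H_I\le F_0+2\varepsilon\quad\text{on }\Big(\prod_k(I_k\cup\{1\})\Big)\setminus\mathcal X.\tag{8}$$
Fix such an $N$.

**Step 2: a function on a larger grid.** Assign distinct numbers $t_I\in[1,2]$ to the cells, and let $0<\delta<\tau/2$. Call the numbers $1\pm t_I\delta$ *special*. Each special value determines its cell. Let $\Gamma$ consist of $\Gamma_0$ and all the special values.

Let $z^I$ be the point that is opposite to the points of $I$ and has $|z^I_k-1|=t_I\delta$ for $k\in S_I$. Put
$$Z_I=\Big(\Gamma^K\cap\prod_k(I_k\cup\{z_k^I\})\Big)\setminus I.$$
Every point of $Z_I$ has a special coordinate belonging to $I$, and none belonging to another cell. So the sets $Z_I$ are pairwise disjoint. They also miss $\mathcal X$. Define $G$ on $\Gamma^K$ by
$$G=F\ \text{ on }\mathcal X,\qquad G=H_I\ \text{ on }Z_I,\qquad G=F_0\ \text{ elsewhere}.$$

We let $\delta\to0$ with everything else fixed, following each grid point as it moves. A grid point $x$ tends to the point $x^\circ$ obtained by replacing its special coordinates by 1. For $x\notin\mathcal X$, (7) and (8) give the following limits.

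- **(L1)** If $x^\circ\notin\mathcal X$, then $F_0(x^\circ)\le\lim G(x)\le F_0(x^\circ)+2\varepsilon$.
- **(L2)** If $x^\circ\in\mathcal X$, then $\lim G(x)=F(x^\circ)$ when $x$ lies in some $Z_I$. Otherwise $\lim G(x)=(1-\eta)F(x^\circ)<F(x^\circ)$.

The limits on the sets $Z_I$ are strictly positive. So for small $\delta$,
$$G\ge0\quad\text{and}\quad|G-F|\le\eta\max_{[0,R]^K}F+3\varepsilon\quad\text{on }\Gamma^K.\tag{9}$$

**Step 3: validity on the grid.** We show that, for small $\delta$, every elementary product $P$ on $\Gamma^K$ has $\mathbb E_PG\le1$. The number of such products is finite and independent of $\delta$, so we may treat them one at a time. If the stratum $S$ of $P$ has at most one element, then $\mathbb E_PG=\mathbb E_PF\le1$. Assume $|S|\ge2$.

Let $J\subseteq S$ be the set of coordinates whose marginal charges no special value. For $k\in S\setminus J$, the marginal has one of three forms:

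- a point mass at a special value below 1;
- a law on two special values, with positive masses independent of $\delta$;
- a law on one special and one non-special value, the latter with mass between $\delta/R$ and $2\delta/\tau$.

Let $P^*$ be obtained from $P$ by moving all the mass to the special value in each marginal of the third form. Then $\mathbb E_PG$ and $\mathbb E_{P^*}G$ have the same limit $\ell$. Under $P^*$, the law of $x^\circ$ is an elementary product with stratum $J$, so $\mathbb E_{P^*}F(x^\circ)\le1$. Whenever $\ell<1$, we are done.

*Case $|J|\ge2$.* By (L1), $\ell\le1-\eta+2\varepsilon<1$.

*Case $J=\{k\}$.* If the $k$th marginal is a point mass at $a<1$, then (L2) gives $\ell\le1+\lambda_k(a-1)<1$.

Otherwise $P^*$ charges two points that differ only in coordinate $k$, where they lie on opposite sides of 1. They share a special coordinate, because $|S|\ge2$. If both belonged to $\bigcup_IZ_I$, they would therefore belong to the same $Z_I$. This is impossible, since $I_k$ lies on one side of 1. So (L2) gives $\ell<1$.

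*Case $J=\varnothing$.* By (L2), $\ell<1$ unless every point charged by $P^*$ is of the form $z^I$. Two distinct such points differ in every coordinate of $S$. The support of $P^*$ is a product set and $|S|\ge2$, so it must then be a single point $z^I$.

It remains to treat this situation. For $k$ in some set $S_0\subseteq S$, the $k$th marginal of $P$ is the point mass at $z^I_k=1-t_I\delta$. For $k\in S\setminus S_0$, it is the mean-one law on $\{z_k^I,v_k\}$, with $v_k$ non-special. By multi-affinity and (7),
$$\mathbb E_PH_I=H_I(\mathbb E_PX)=1-t_I\delta\sum_{k\in S_0}\lambda_k+O(\delta^2).$$

The difference $G-H_I$ vanishes at $z^I$. Consider the point obtained from $z^I$ by replacing one coordinate $z_k^I$ by $v_k$. Its mass is at least a fixed positive multiple of $\delta$. If $v_k\in I_k$, then $G-H_I=0$ there. If $v_k\notin I_k$, the point lies in no $Z_{I'}$, and $G-H_I$ has a strictly negative limit there, by (7) and (L2). All remaining points have total mass $O(\delta^2)$, and $G-H_I$ is bounded.

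Hence $\mathbb E_PG<1$ for small $\delta$, unless $S_0=\varnothing$ and $v_k\in I_k$ for all $k\in S$. In that last case $\mathbb E_PH_I=1$ exactly. Also $G=H_I$ on the support of $P$, except at one point of $I$, where $G=F_0\le H_I$. So $\mathbb E_PG\le1$.

**Step 4: conclusion.** Fix a sufficiently small $\delta$, and let $\widehat G\in\mathcal A$ be given by Lemma 6. For $y\in\mathcal X$, (6) holds for $\widehat G$ and any opposite $z$, since its left side is 1.

Let $y$ be any point of a cell $I$, and take $z=z^I$. The function $\widehat G-H_I$ is the interpolant of $G-H_I$. Each atom of $P_{y,z}$ other than $y$ is rounded into $Z_I$, so $\widehat G=H_I$ at that atom. The point $y$ is rounded to vertices of $I$, so $\widehat G(y)\ge H_I(y)-2\varepsilon$ by (8). Since $\mathbb E_{P_{y,z}}H_I=1$,
$$\mathbb E_{P_{y,z}}\widehat G\ge1-2\varepsilon P_{y,z}\{y\}>1-\tfrac1nP_{y,z}\{y\}.$$
Thus $\widehat G\in O_n$. By (9) and uniform continuity of $F$, the function $\widehat G$ is as close to $F$ on $[0,R]^K$ as we wish when $\eta$, $\varepsilon$ and $\tau$ are small. ∎

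### 3.4 Parts (a) and (c)

Let $F$ be an axially affine ie-merging function. By Lemma 6 it agrees on any given finite set with a member of $\mathcal A$. Part (b) then gives "if" in (a).

For (c), let $F$ be continuous and ie-merging. Reset it to 1 on $\mathcal X$. By Lemma 4 the result is ie-merging, and it is axially affine. Restrict it to a large fine grid and apply Lemma 6. The given compact set is at positive distance from $\mathcal X$, so we obtain a member of $\mathcal A$ uniformly close to $F$ on that set. Now apply (b). ∎

## 4. The upper bounds in Theorem 2

Write $y\succeq x$ if, for every $j$, the $j$th largest entry of $y$ is at least the $j$th largest entry of $x$. For $F$ and $p$ as in Theorem 2(a), and any iid e-variables $X$,
$$F(x)\,\mathbb P(X\succeq x)\le1,\qquad p(x)\ge\mathbb P(X\succeq x).\tag{10}$$
So we need an iid law that makes $\mathbb P(X\succeq x)$ large.

The problem will reduce to a random walk that must stay nonnegative and is penalized for its area. The cube-root scaling of such problems is familiar from constrained Brownian motion [13].

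**Lemma 8.** Let $N_1,\dots,N_n$ be iid Poisson(1), and let $W_j=\sum_{i\le j}(N_i-1)$. Let $\phi_1\ge\dots\ge\phi_n$ with $\phi_1-\phi_n\le\Delta$. Then
$$-\log\mathbb E\Big[\exp\Big(-\sum_j\phi_j(N_j-1)\Big);\ \min_jW_j\ge0,\ W_n=0\Big]\le C\min\{n,n^{1/3}\Delta^{2/3}\}+C\log2n.$$

*Proof.* We first show that, for $1\le h\le\sqrt n$,
$$\mathbb P\big(W_n=0,\ \max_j|W_j|\le4h\big)\ge\exp(-Cn/h^2-C\log2n).\tag{11}$$
The event that all $N_j=1$ has probability $\exp(-n)$. So we may assume that $h$ exceeds a large absolute constant. Cut the $n$ steps into at most $n/h^2$ pieces with lengths in $[h^2,3h^2]$.

Consider a piece of length $l$, started at an integer $v$ with $|v|\le h$. With probability at least $c$, the walk stays in $[-2h,2h]$ and ends in $[-h,h]$. This follows from Donsker's theorem, and it is uniform because $(v/h,l/h^2)$ ranges over a compact set.

In the last piece we require instead that the walk end at 0. By Stirling's formula this has probability $\mathbb P(\mathrm{Poisson}(l)=l-v)\ge c/h$. Conditionally on this event, the position after $j$ steps of the piece can be represented as
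$$v(1-j/l)+(l-v)\big(\Phi(j/l)-j/l\big),$$
where $\Phi$ is the empirical distribution function of $l-v\le4h^2$ iid uniform variables. The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [14] states that $\mathbb P(\sup_u|\Phi(u)-u|>a)\le2\exp(-2(l-v)a^2)$. So the second term exceeds $3h$ in absolute value for some $j$ with probability at most $2\exp(-9/2)<1/2$. The Markov property now gives (11).

Take a path in the event (11), and shift its increments cyclically so that it starts at a minimum. The new path lies in $[0,8h]$ and ends at 0. Each of the $n$ shifts preserves the law of the increments. Hence
$$\mathbb P(W_n=0,\ 0\le W_j\le8h\text{ for all }j)\ge n^{-1}\exp(-Cn/h^2-C\log2n).$$
On this event, summation by parts gives
$$\sum_j\phi_j(N_j-1)=\sum_{j<n}(\phi_j-\phi_{j+1})W_j\le8h\Delta.$$
If $\Delta\le n$, take $h=\min\{\sqrt n,(n/\Delta)^{1/3}\}$. If $\Delta>n$, use the event that all $N_j=1$. ∎

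**Proof of Theorem 2(a).** Assume $x_1\ge\dots\ge x_K$. Let $\lambda$ attain the maximum defining $\Lambda(x)$. Put $r_j=1-\lambda+\lambda x_j>0$ and $\phi_j=\log r_j$. Then $\phi_1\ge\dots\ge\phi_K$ and $\sum_j\phi_j=T$. The first-order conditions for moving $\lambda$ towards 0 and towards 1 are
$$\sum_j1/r_j\le K,\qquad\sum_jx_j/r_j\le K.\tag{12}$$

We use the empirical likelihood null. Draw $K$ iid labels. Label $j$ has probability $1/(Kr_j)$ and gives the value $x_j$. An extra label takes the remaining probability and gives the value 0. By (12), the resulting values $X_1,\dots,X_K$ are iid e-variables.

If $n_1+\dots+n_K=K$, the probability that each label $j$ occurs $n_j$ times is
$$\frac{K!}{K^K}\prod_j\frac{\exp(-\phi_jn_j)}{n_j!}\ \ge\ \exp(-T)\prod_j\frac{\exp(-1)}{n_j!}\exp\big(-\phi_j(n_j-1)\big).\tag{13}$$
Moreover $X\succeq x$ whenever $n_1+\dots+n_j\ge j$ for all $j$. Taking all $n_j=1$ gives
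$$-\log\mathbb P(X\succeq x)\le T+K.\tag{14}$$

For the finer bounds, split the indices into two groups. Rank those with $\phi_j\ge0$ from the top, and those with $\phi_j<0$ from the bottom. In each group $|\phi_j|$ decreases with the rank.

Within a group, let block $i\ge0$ consist of the ranks in $[2^i,2^{i+1})$. For each nonempty block, let $u_i$ be the value of $\phi$ at rank $2^i$. The block is an interval of at most $2^i\le K$ indices, on which $\phi$ varies by at most $|u_i|$. There are at most $C\log K$ blocks.

Sum (13) over the count vectors for which, within every block, the partial sums of $n_j-1$ (in increasing order of $j$) are nonnegative and end at 0. The sum factorizes over the blocks, so Lemma 8 gives
$$-\log\mathbb P(X\succeq x)\le T+C\log^2K+C\sum_{\text{groups}}\sum_i\min\{2^i,\,2^{i/3}|u_i|^{2/3}\}.\tag{15}$$

*Proof of (2).* In the first group $|u_i|\le\log B$. In the second group, (12) gives $|u_i|\le\log(K2^{-i})$. So the double sum in (15) is at most $CK^{1/3}(\log B)^{2/3}$. This also absorbs the term $\log^2K$. Together with (14) and (10), it proves (2).

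*Proof of (1).* Let $g(u)=u+\exp(-u)-1$. This function increases with $|u|$ on each half-line, and $g(u)\ge c\min(u^2,|u|)$. By (12), $\sum_jg(\phi_j)\le T$.

Fix a group and put $T_i=2^ig(u_i)$. Monotonicity gives $T_i\le T$ and $\sum_iT_i\le2T$. Also $|u_i|\le C(\sqrt{T_i2^{-i}}+T2^{-i})$. The inner sum in (15) is therefore at most
$$C\sum_iT_i^{1/3}+C\sum_i\min\{2^i,\,T^{2/3}2^{-i/3}\}.$$
By the inequalities of Hölder and Young, the first sum is at most $CT^{1/3}(\log K)^{2/3}\le C(\sqrt T+\log^2K)$. Splitting the second sum at $2^i=\sqrt T$ bounds it by $C\sqrt T$. With (10), this proves (1). The statements about $p$ follow from (10) in the same way. ∎

By (2) and (4), $F\le(K+1)\exp(C\Psi)M^\star$ on $[0,B]^K$. Since $\log(K+1)\le C\Psi$, the upper bound in Theorem 2(b) follows.

## 5. The lower bounds in Theorem 2

We must now bound $\mathbb P(X\succeq x)$ from above for *all* independent e-variables, identically distributed or not. The key point is that, after a change of measure, each variable is small with probability at least $1/4$. The counts in disjoint ranges of large values then carry independent noise that no choice of marginals can remove.

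**Lemma 9.** There is an absolute constant $\theta\in(0,1)$ such that, for all integers $n\ge1$ and $l\ge0$,
$$\mathbb E\exp\Big(-\frac{|\mathrm{Bin}(l,3/4)-n|}{2\sqrt n}\Big)\le\theta.$$

*Proof.* Let $Y=\mathrm{Bin}(l,3/4)-n$. It suffices to show $\mathbb P(|Y|\ge\sqrt n/5)\ge1/288$. If $l\le n/2$, then $|Y|\ge n/2$ always.

Otherwise the variance $\sigma^2=3l/16$ is at least $\max(3/16,3n/32)$. The fourth central moment is at most $3\sigma^4+\sigma^2\le9\sigma^4$. Hence $\mathbb EY^4\le8(9\sigma^4+(\mathbb EY)^4)\le72(\mathbb EY^2)^2$. The Paley–Zygmund inequality gives $\mathbb P(Y^2\ge\mathbb EY^2/2)\ge1/288$. Finally $\mathbb EY^2/2\ge3n/64>n/25$. ∎

**Proposition 10.** Let $m,n\ge1$ be integers with $2(m+1)n\le K$. There is a point $x$, with entries at most $2\exp(1+(m+1)/\sqrt n)$, such that all independent e-variables $X$ satisfy
$$\mathbb P(X\succeq x)\le\theta^m/\Lambda(x).$$
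When $n=1$, this point has $cm^2\le T(x)\le Cm^2$.

*Proof.* Put $\varphi(u)=\log\frac{1+u}2$ and $w=n^{-1/2}$. For $1\le j\le(m+1)n$, define $b_j$ by $\varphi(b_j)=1+jw/n$. Let the entries of $x$ be the numbers $b_j$, their reciprocals, and as many 1's as are needed. Since
$$(1-\lambda+\lambda b)(1-\lambda+\lambda/b)=1+\lambda(1-\lambda)(b+1/b-2),$$
the best constant bet is $\lambda=1/2$. Thus $T=T(x)=\sum_k\varphi(x_k)$. As $-\log2<\varphi(1/b_j)<0$, we get $cm^2\le T\le Cm^2$ when $n=1$. The bound on the entries is immediate.

*Change of measure.* Adding nonnegative constants to the $X_k$ only enlarges the event $A=\{X\succeq x\}$. So assume $\mathbb EX_k=1$ for all $k$. Let $\widetilde{\mathbb P}$ have density $\prod_k(1+X_k)/2$ with respect to $\mathbb P$. Under $\widetilde{\mathbb P}$ the $X_k$ are independent, and Markov's inequality gives
$$\widetilde{\mathbb P}(\varphi(X_k)\le1)\ge\tfrac12\mathbb P(X_k\le2)\ge\tfrac14.\tag{16}$$
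Let $D(t)=\#\{k:\varphi(X_k)>t\}-\#\{k:\varphi(x_k)>t\}$. Then $\int_{\mathbb R}D=\sum_k\varphi(X_k)-T$, and $D\ge0$ on $A$. Therefore
$$\mathbb P(A)=\exp(-T)\,\widetilde{\mathbb E}\Big[\exp\Big(-\int D\Big);A\Big].$$

*Binning.* For $0\le s<w$ and $0\le i\le m$, put $t_i=1+s+iw$. For $1\le i\le m$, let $N_i(s)$ be the number of $k$ with $\varphi(X_k)\in(t_{i-1},t_i]$. Each of these intervals contains exactly $n$ of the numbers $\varphi(x_k)$. So on $A$,
$$|N_i(s)-n|=|D(t_{i-1})-D(t_i)|\le D(t_{i-1})+D(t_i).$$
Summing over $i$ and integrating over $s$ gives $\int_0^w\sum_i|N_i(s)-n|\,ds\le2\int D$ on $A$. By Jensen's inequality,
$$\mathbb P(A)\le\exp(-T)\,\frac1w\int_0^w\widetilde{\mathbb E}\exp\Big(-\frac w2\sum_{i=1}^m|N_i(s)-n|\Big)\,ds.\tag{17}$$

*Thinning.* Fix $s$. Let $L_k$ be the index of the interval containing $\varphi(X_k)$, or 0 if there is none. By (16), $\widetilde{\mathbb P}(L_k=0)\ge1/4$. So under $\widetilde{\mathbb P}$ the vector $(L_k)$ has the law of $(\xi_kL_k')$, where the $\xi_k$ are Bernoulli$(3/4)$, the $L'_k$ take values in $\{0,\dots,m\}$, and all these variables are independent.

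Given $(L_k')$, the counts $N_i(s)$ are independent, with laws $\mathrm{Bin}(\#\{k:L'_k=i\},3/4)$. By Lemma 9, the integrand in (17) is at most $\theta^m$. ∎

**Proof of Theorem 2(b) and (c).** For $x$ as in Proposition 10, the function
$$F(y)=\theta^{-m}\Lambda(x)\,\mathbf 1\{y\succeq x\}$$
is symmetric, increasing and ie-merging. Taking $n=1$ proves (c).

For (b), first let $B<\infty$. Put $L=\log(B/2)-1\ge\frac25\log B$, and choose
$$n=\lceil(K/L)^{2/3}\rceil,\qquad m=\lfloor K/(2n)\rfloor-1.$$
Then $(m+1)/\sqrt n\le K/(2n^{3/2})\le L$, so $x\in[0,B]^K$. Also $m\ge\frac14\min\{K,K^{1/3}L^{2/3}\}-2$, which is at least $\max\{1,c\Psi\}$ for $K\ge K_0$. By (4) and (5),
$$\log\gamma_B(F)\ge m\log(1/\theta)-\log(K+1)\ge c\,\Psi(K,B)$$
for $K\ge K_0$, because $\Psi\ge K^{1/3}$. The case $B=\infty$ follows by taking a finite $B\ge\exp(K)$. ∎

## 6. Proof of Theorem 3

Parts (a) and (c) rest on an analogy with Bell inequalities [15, 16]. The two atoms $u$ of $\nu_{a,b}$ have masses proportional to $1/|u-1|$. Regard the side of 1 on which $x_k$ lies as a measurement setting, and its exact value as the outcome. Mean-one elementary products then play the role of local deterministic strategies, and co-valid laws play the role of no-signalling boxes.

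We use only the following consequence. Call a finite nonempty set $Z$ *balanced* if every coordinate line through a point of $Z$ meets $Z$ in exactly two points, one on each side of 1. Let $Q_Z$ be the law on $Z$ with masses proportional to $\omega(x)=\prod_k|x_k-1|^{-1}$. Then $\mathbb E_{Q_Z}[X_k\mid X_{-k}]=1$ for all $k$. So $Q_Z$ is co-valid, and Lemma 5(i) gives
$$\gamma_\infty(F)\ge\mathbb E_{Q_Z}F.\tag{18}$$
This remains true if $\mathcal M$ is enlarged as in Theorem 3(a).

### 6.1 Part (a)

The largest mass that independent e-variables can put at $x$ is $\prod_k\max(1,x_k)^{-1}$. Thus every ie-merging $F$ satisfies
$$F(x)\le\prod_k\max(1,x_k)\le2^K\prod_k\frac{1+x_k}2.$$
This is the upper bound.

For the lower bound, let $V$ be a vector space over $\mathbb F_2$ with a basis $(g_\sigma)$ indexed by $\sigma\in\{0,1\}^K$. Fix $0<\varepsilon<1$ and injections $\iota_0:V\to[0,\varepsilon]$ and $\iota_1:V\to[1/\varepsilon,\infty)$. Define
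$$Z=\big\{(\iota_{\sigma_1}(v_1),\dots,\iota_{\sigma_K}(v_K)):\ \sigma\in\{0,1\}^K,\ v_1+\dots+v_K=g_\sigma\big\}.$$
This set is balanced, because $v_k$ is determined by $\sigma_k$ and the other coordinates. Put
$$F(x)=\frac{\mathbf 1\{x\in Z\}}{K+1}\prod_k\max(1,x_k).$$

In an elementary product, each coordinate takes at most one value on each side of 1. So distinct atoms in $Z$ have distinct types $\sigma$, and the label $v_k$ of such an atom is a function $v_k(\sigma_k)$ of $\sigma_k$ alone. (Define unused labels arbitrarily.) The vectors $g_\sigma$ of these atoms lie in the span of the $K+1$ vectors
$$\sum_kv_k(0),\qquad v_k(1)-v_k(0)\quad(1\le k\le K).$$
By linear independence, there are at most $K+1$ such atoms. Each contributes at most $1/(K+1)$ to the mean of $F$. So $F$ is ie-merging.

Each type has $|V|^{K-1}$ points in $Z$. Hence
$$\sum_Z\omega F\ge\frac{2^K|V|^{K-1}}{K+1},\qquad\sum_Z\omega\le|V|^{K-1}\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^K.$$
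Apply (18) and let $\varepsilon\to0$. ∎

### 6.2 Part (b)

Fix $1\le m<K$ and thresholds $0=t_0<t_1<\dots<t_m=\infty$. Cut each $u\ge0$ into layers
$$\rho_i(u)=u\wedge t_i-u\wedge t_{i-1},\qquad\text{so that}\quad\sum_{i=1}^m\rho_i(u)=u.$$
For $y\in\{1,\dots,m\}^K$, let $\pi(y)=\prod_{i=1}^m\#\{k:y_k=i\}$. Since $l\le2^{l-1}$ for integers $l\ge0$, we have $\pi(y)\le2^{K-m}$. Define
$$F(x)=2^{m-K}\sum_{\substack{k_1,\dots,k_m\\ \text{distinct}}}\ \prod_{i=1}^m\rho_i(x_{k_i})+\sum_y\big(1-2^{m-K}\pi(y)\big)\prod_{k=1}^K\rho_{y_k}(x_k).$$
This function is nonnegative, symmetric, increasing and continuous.

Let the $X_k$ be independent e-variables with mean 1. Take independent $Y_k$ with $\mathbb P(Y_k=i)=\mathbb E\rho_i(X_k)$. The two parts of $F(X)$ have means $2^{m-K}\mathbb E\pi(Y)$ and $1-2^{m-K}\mathbb E\pi(Y)$. So $\mathbb EF(X)=1$. By monotonicity, $F$ is ie-merging, and it is precise.

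Now take $t_i=t^i$ for $1\le i<m$, and $x=(t,t^2,\dots,t^m,0,\dots,0)$. As $t\to\infty$,
$$F(x)\ge2^{m-K}(1-1/t)^m\prod_{i=1}^mt^i,\qquad\Sigma(x)\sim\binom Km^{-1}\prod_{i=1}^mt^i.$$
By (5), $\liminf_{t\to\infty}\gamma_\infty(F)\ge\binom Km2^{m-K}$.

For $0\le m\le K$, these $K+1$ numbers sum to $(3/2)^K$ and are not all equal. Their maximum is attained at some $m$ with $1\le m<K$. For this $m$ and large $t$, we get $\gamma_\infty(F)\ge(3/2)^K/(K+1)$.

The choice $K=3$, $m=2$, $t_1=10$ gives (3). There $F(0,10,100)=450$, whereas $\Sigma(0,10,100)=371$. So $\gamma_\infty(F)>1$ by (5). ∎

### 6.3 Part (c)

*A precise example.* Let $\alpha(u)=(u-1)\mathbf 1\{u>2\}$ and $\beta(u)=(1-u)\mathbf 1\{u\le2\}$. Put
$$F(x,y)=1+\alpha(x)\alpha(y)-\beta(x)\beta(y)\ \ge0.$$
Every e-variable $X$ satisfies $0\le\mathbb E\alpha(X)\le\mathbb E\beta(X)$, and the second inequality is an equality when $\mathbb EX=1$. So $F$ is ie-merging and precise, hence admissible.

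We have $F(2,2)=0<1=F(1,1)$, while every $M\in\mathcal M$ has $M(2,2)\ge M(1,1)$. So $F\notin\mathcal M$. By admissibility, no member of $\mathcal M$ dominates $F$.

*An increasing example.* Let $\kappa(u)=\cos(2\pi\min(u,2))$. Let $\zeta(x,y)=-\kappa(x)\kappa(y)$ if $x,y>1$, and $\zeta(x,y)=\kappa(x)\kappa(y)$ otherwise. Put
$$G(x,y)=|x-1|\,|y-1|\big(\zeta(x,y)-\tfrac12\big),\qquad F(x,y)=\frac{(1+x)(1+y)}4+\frac{G(x,y)}{32}.$$
The function $G$ is symmetric and continuous, with $|G|\le\frac32(1+x)(1+y)$. It is Lipschitz in $x$ with constant at most $(\frac32+2\pi)|y-1|\le8(1+y)$. So $F$ is nonnegative and increasing.

Under $\nu_{a,b}\otimes\nu_{a',b'}$, the mean of $G$ is a positive multiple of
$$\kappa(a)\big(\kappa(a')+\kappa(b')\big)+\kappa(b)\big(\kappa(a')-\kappa(b')\big)-2.$$
This is at most 0 because $|\kappa|\le1$; it is the Clauser–Horne–Shimony–Holt inequality [15]. Also $G=0$ when either argument is 1. Hence $\mathbb EF\le1$ for independent mean-one inputs, and by monotonicity $F$ is ie-merging.

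The set $Z=\{(x,y)\in\{0,\frac12,\frac32,2\}^2:\zeta(x,y)=1\}$ is balanced; it corresponds to the Popescu–Rohrlich box [16]. Under $Q_Z$ the first term of $F$ has mean 1, and $G>0$ on $Z$. By (18), $\gamma_\infty(F)>1$. ∎
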